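\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}_L^d}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\title{Exact Thresholds in Two-way Bootstrap Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Color the nodes of the $d$-dimensional torus of side $L$ black independently with probability $p$. In every round, let a node be black exactly if at least $r$ of its neighbors were black in the round before. Zehmakan showed that for $2\le r\le d$ this process has two phase transitions and found their orders of magnitude. We prove that the first transition has a Poisson limit law and that the second is sharp, and we compute both constants. For $d=r=2$ the second threshold is $\pi/(6\sqrt{\log L})$. Our results also cover every model in which a black node needs only $r'\le r$ black neighbors to stay black.
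\end{abstract}

\section{Introduction}
Let every node of a graph be black with probability $p$ and white otherwise, independently, and let all nodes update their colors simultaneously in discrete rounds. In \emph{$r$-bootstrap percolation} ($r$-BP) a white node turns black once it has $r$ black neighbors, and black is permanent. In \emph{two-way $r$-BP} a node is black exactly if at least $r$ of its neighbors were black in the previous round. The first rule suits a rumor, which cannot be unheard, and the second suits an opinion, which is dropped when its support fades. They are the two ends of the family \emph{$(r,r')$-BP}, $0\le r'\le r$, in which a white node needs at least $r$ black neighbors to become black and a black node needs at least $r'$ to stay black.

We study these processes on the torus $\T=(\Z/L\Z)^d$, where $2\le r\le d$ are fixed and $L\to\infty$. There are two basic questions. How large must $p$ be for black to survive? How large must it be for the torus to become fully black? We write a.a.s.\ for ``with probability $1-o(1)$'' and $\log_{(j)}$ for the $j$ times iterated natural logarithm.

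For $r$-BP the first question is trivial, and the second has a long history. Building on Schonmann~\cite{Sch92}, Aizenman and Lebowitz~\cite{AL}, and Cerf and Cirillo~\cite{CC}, Cerf and Manzo~\cite{CM} showed that the threshold is of order $(\log_{(r-1)}L)^{-(d-r+1)}$. The constant was found by Holroyd~\cite{Hol} for $d=r=2$, by Balogh, Bollob\'as, and Morris~\cite{BBM} for $d=r=3$, and by Balogh, Bollob\'as, Duminil-Copin, and Morris~\cite{BBDM} in general.

Less is known when black nodes can turn white. Schonmann~\cite{Sch90} found the order of the second threshold in two-way $2$-BP for $d=2$; see also G\"artner and Zehmakan~\cite{GZ}. Zehmakan~\cite{Zeh} treated two-way $r$-BP for all $2\le r\le d$ and obtained the orders $L^{-d/s}$ and $(\log_{(r-1)}L)^{-(d-r+1)/s}$, where $s=2^{r-1}$. He suggested that the second transition might be sharp. He also proposed that the same orders hold in every $(r,r')$-BP, with $s$ the least number of black nodes that can survive. To our knowledge, the only case with $r'\ge1$ in which the constant of the second threshold was known is $d=r=2$, $r'=1$, due to Coker and Gunderson~\cite{CG}. (The recent work of Olesker-Taylor and Stauffer~\cite{OS} concerns a different model, in which nodes recover at random times.)

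We find the constants of both transitions for all $d$, $r$, and $r'$. Put
\[
s=2^{\min(r',\,r-1)},\qquad
\kappa=\begin{cases}\binom d{r'}&\text{if } r'\le r-2,\\[2pt]
\binom d{r-1}+2\binom dr&\text{if } r'=r-1,\\[2pt]
2\binom dr&\text{if } r'=r.\end{cases}
\]
Let $\mu_{r'}=1$, let $\mu_r=2$ if $r'=r-1$, and let all other $\mu_m$ be zero. With $[x^m]$ denoting the coefficient of $x^m$, define integers $a_1,a_2,a_3\ge0$ by
\begin{equation}\label{eq:a}
\sum_{i=1}^3a_iy^i=\sum_m\mu_m[x^m]\,(1+x)^{d-r+1}(y+xy^2)\Big(y(1+2x)^{r-2}+(r-2)(1+x)(1+2x)^{r-3}\Big).
\end{equation}
Let $A_m=\sum_i\min(i,m)\,a_i$ for $m\ge0$. For $z>0$, let $g(z)>0$ be the unique solution of
\begin{equation}\label{eq:g}
\sum_{m=1}^3\big(e^{-A_{m-1}z}-e^{-A_mz}\big)e^{mg(z)}=1 .
\end{equation}
Finally, set
\[
\lambda=\int_0^\infty g(z^{d-r+1})\,dz,\qquad p_c=\Big(\frac{\lambda}{\log_{(r-1)}L}\Big)^{(d-r+1)/s}.
\]

\begin{theorem}\label{thm:main}
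Fix $2\le r\le d$, $0\le r'\le r$, and $\eps>0$. In $(r,r')$-BP on $\T$ the following hold.
\begin{itemize}
\item Phase 1: for every $p=p(L)$, the torus becomes fully white with probability $e^{-\kappa L^dp^s}+o(1)$.
\item Phase 2: if $L^dp^s\to\infty$ and $p\le(1-\eps)p_c$, then a.a.s.\ black survives, but only $o(L^d)$ nodes are ever black.
\item Phase 3: if $p\ge(1+\eps)p_c$, then a.a.s.\ the torus becomes fully black.
\end{itemize}
\end{theorem}

This confirms both suggestions of~\cite{Zeh}. For $r'=0$ we get $(a_1,a_2,a_3)=(r-2,1,0)$, which gives the constant of~\cite{BBDM}. For $d=r=2$ and $r'=1$ we get $(0,1,3)$, which gives the constant of~\cite{CG}. Our proof uses neither of these two theorems.

For the biased majority model, $r'=r=d$, the triple is $(0,(d-2)2^{d-3},2^{d-2})$. When $d=2$, Equation~\eqref{eq:g} says that $f=e^{-g}$ is the decreasing function of $u=e^{-z}$ with $f^3-f^4=u^3-u^4$. Holroyd, Liggett, and Romik~\cite{HLR} proved that $-\int_0^1u^{-1}\log f(u)\,du=\pi^2/36$ for this function. Thus two-way $2$-BP on $\mathbb T_L^2$ has its sharp threshold at
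\[
p_c=\frac{\pi}{6\sqrt{\log L}} .
\]

Section~\ref{sec:def} collects definitions and tools, and Section~\ref{sec:ideas} explains the ideas and their origins. The three phases are treated in Section~\ref{sec:main}. The proofs of three technical lemmas are in the appendix.

\subsection{Definitions and Preliminaries}\label{sec:def}
Throughout, we write
\[
q=p^s,\qquad D=d-r+2,\qquad n=q^{-1/(D-1)},\qquad h=\lceil\log^2n\rceil .
\]
Thus $p=p_c$ means $\log_{(r-1)}L=\lambda n$. In the proofs $p\to0$, and implicit constants may depend on all fixed parameters. Let $\C_t$ be the set of black nodes in round $t$. Since $r'\le r$, the process is monotone: enlarging $\C_0$ can only enlarge $\C_t$. We usually regard a configuration on $\T$ as a periodic configuration on $\Z^d$. The initial colors in any cube of side at most $L$ are then independent.

A \emph{hyper-rectangle} is a product of $d$ finite integer intervals, whose cardinalities are its \emph{sides}. It is an $m$-dimensional \emph{hyper-square} if $m$ sides equal $2$ and the others equal $1$. Its \emph{anchor} is its coordinatewise smallest node. The \emph{hull} of a finite set is the smallest hyper-rectangle containing it. A node outside a hyper-rectangle has at most one neighbor inside, so a finite black set never spreads beyond its hull. A node is \emph{even} or \emph{odd} according to the sum of its coordinates. The unit vectors are $e_1,\dots,e_d$, and $\N=\{1,2,\dots\}$.

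\emph{Distance} means graph distance unless stated otherwise, while \emph{diameter} always refers to the $\ell_\infty$-norm. A set is \emph{semi-connected} if it is connected when nodes at distance at most two are joined. We will use the following observation twice.
\begin{itemize}
\item[$(*)$] A semi-connected set which meets both $\{x_i\le a\}$ and $\{x_i\ge b\}$, where $b\ge a+3$, has a semi-connected subset of diameter at least $b-a-2$ inside $\{a\le x_i\le b\}$.
\end{itemize}
We also use two standard inequalities for increasing events in a finite product space. By Harris's inequality~\cite{Har}, such events are positively correlated. By the BK inequality~\cite{BK}, the probability that two of them have disjoint witnesses is at most the product of their probabilities.

\medskip\noindent\textbf{Germs.} The following sets, all of size $s$, are called \emph{germs}:
\begin{itemize}
\item if $r'\le r-1$, every $r'$-dimensional hyper-square;
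\item if $r'\ge r-1$, the even part and the odd part of every $r$-dimensional hyper-square.
\end{itemize}
A black germ of the first kind stays black. One of the second kind makes the other part of its hull black in the next round, so it blinks forever. For large $L$ there are $\kappa L^d$ germs in $\T$.

If $r'=r$, the process on $\Z^d$ is the union of the processes started from the even and from the odd nodes of $\C_0$. In this case we call a germ \emph{admissible} if its nodes are even. If $r'<r$, all germs are admissible. In every case, an $m$-dimensional hyper-square is the hull of exactly $\mu_m$ admissible germs. The next lemma removes the dependence between overlapping germs.

\begin{lemma}\label{lem:greedy}
Let nodes be black independently with probability $p$. Go through finite sets $S_1,\dots,S_N$ in order, and select $S_i$ if it is black and disjoint from all sets selected before. There is a coupling with independent Bernoulli variables $\xi_i$ of mean $p^{|S_i|}$ such that $\xi_i=1$ for each selected $S_i$. If the $S_i$ are distinct germs, then with probability $1-O(Nqp)$ the black $S_i$ are exactly those with $\xi_i=1$.
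\end{lemma}
\begin{proof}
Condition on the first $i-1$ decisions. They say that the union $Y$ of the selected sets is black and that the colors outside $Y$ satisfy a decreasing event. If $S_i$ meets $Y$, it is not selected. Otherwise, by Harris's inequality, it is selected with conditional probability at most $p^{|S_i|}$. So the coupling can be built step by step.

A germ meets $O(1)$ other germs, and two germs have at least $s+1$ nodes in total. Hence a germ is black but unselected with probability $O(qp)$. Since $\xi_i$ has mean $q$, it is also unselected with $\xi_i=1$ with probability $O(qp)$. A union bound finishes the proof.
\end{proof}

\noindent\textbf{Droplets.} A \emph{domain} is a product $\Omega$ of integer intervals, possibly infinite, in which every node has at most $r-2$ neighbors outside $\Omega$. Its boundary layers are its \emph{walls}. A \emph{$j$-orthant} is an image of $\Z^{d-j}\times\N^j$ under a symmetry of $\Z^d$. It is a domain if $j\le r-2$.

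Let $\cS$ be a finite family of hyper-rectangles meeting a domain $\Omega$. Its \emph{closure} $[\cS]_\Omega$ is the set of nodes of $\Omega$ which are eventually black in ordinary $r$-BP started from $\bigcup\cS$ together with all of $\Z^d\setminus\Omega$. The closure lies in the hull of $\Omega\cap\bigcup\cS$, which we call the \emph{span} of $\cS$. A non-empty family is a \emph{droplet} in $\Omega$ if its closure is semi-connected, and its diameter is that of its span. The following argument goes back to~\cite{AL,Hol}.

\begin{lemma}\label{lem:merge}
Let all members of $\cS$ have diameter at most $K$, where $K\ge1$.
\begin{enumerate}
\item[(a)] Each semi-connected component of $[\cS]_\Omega$ is the closure of a droplet contained in $\cS$.
\item[(b)] A droplet with at least two members is the disjoint union of two droplets whose closures are at distance at most two. A droplet with $m$ members has diameter at most $(K+2)m-2$.
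\item[(c)] If $t\ge K$ and $[\cS]_\Omega$ has a semi-connected subset of diameter at least $t$, then $\cS$ contains a droplet with diameter in $[t,2t]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start from one-member families, and keep merging two families whose closures are at distance at most two. Every family obtained is a droplet. A node of $\Omega$ needs two black neighbors in $\Omega$ to turn black, so at the end the union of the closures is $[\cS]_\Omega$. This proves (a). A merge of diameters $t'$ and $t''$ gives diameter at most $t'+t''+2$. Now (b) follows by considering the last merge and using induction. For (c), consider the first family of diameter at least $t$.
\end{proof}

\noindent\textbf{Covering.} We say that a hyper-square \emph{serves} an integer $t$ if it meets the set
\[
\{x\in\Z^d:\ x_1=t,\ x_{D+1}=\dots=x_d=1\}
\]
or a translate of this set by one of $e_1,e_{D+1},\dots,e_d$. Replacing $e_1$ by $-e_1$ defines \emph{serving $t$ backwards}.

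Consider the last $r-2$ intervals of a hyper-square. If they all contain $1$, it serves its first interval extended by one point to the left. If one of them starts at $2$ and the others contain $1$, it serves its first interval. Otherwise it serves nothing. Equation~\eqref{eq:a} counts these possibilities, with $x$ marking the sides equal to $2$ and $y$ marking the points served. Hence:
\begin{itemize}
\item[$(**)$] Fix coordinates $2,\dots,D$ of the anchor, and an interval $I$ with $i$ points. There are $a_i$ admissible germs whose hull has such an anchor and serves precisely $I$. The same holds backwards.
\end{itemize}

Let each interval of $\Z$ with $i\le 3$ points be present independently with probability $1-e^{-a_iz}$. Let $Q_m(z)$ be the probability that the present intervals cover $\{1,\dots,m\}$. The next lemma is proved in Section~\ref{app:cover}.

\begin{lemma}\label{lem:cover}
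We have $e^{-(m+2)g(z)}\le Q_m(z)\le e^{-mg(z)}$ for all $m\ge0$. The function $g$ is smooth, decreasing, and convex, and $0<\lambda<\infty$.
\end{lemma}

\subsection{Proof Techniques and Some Insights}\label{sec:ideas}
\textbf{What survives the first rounds.} Zehmakan~\cite{Zeh} found the blinking germs and used disjoint regions which stay white to show that nothing smaller survives in two-way $r$-BP. For the constants we need to know all smallest surviving sets. We refine his argument to show that they are exactly the germs. After a constant number of rounds, the black nodes can then be covered by independent bounded hyper-rectangles. A comparison with independent tiles was used for one planar model in~\cite{CG}; here it follows from Lemma~\ref{lem:greedy}.

\textbf{Where the constant comes from.} As in $r$-BP~\cite{BBM,BBDM}, a black cube grows by filling its faces, a face is filled by growing along its own faces, and so on. The bottleneck is a $D$-dimensional droplet of side about $n$ which leans on $r-2$ black walls. Its front advances through the positions served by black germs, so the cost of a step is given by the covering rate $g$. The total cost is $D\lambda n$. Such a droplet therefore appears in a $D$-dimensional face of side $e^{\lambda n}$, and the removal of each wall adds one exponential.

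\textbf{Proof techniques.} In Phase 2 we cut a droplet into slabs and make the outside of each slab black, following Cerf and Cirillo~\cite{CC}. Our slabs are thicker than the droplets of the previous scale. Such a droplet sees only one side of its slab, so we get a closed recursion over orthants. (Droplets helped by half-spaces also appear in~\cite{BBMS}.) At the bottleneck we use an inductive form of Holroyd's hierarchy argument~\cite{Hol}, with windows of constant width and blocking positions as in~\cite{BBM,BBDM}. As in those papers, the cheapest growth keeps the droplet a cube. This needs the convexity of $g$, which we prove for all $a_1,a_2,a_3$ at once. Phase 3 follows the face-by-face scheme of~\cite{Sch92,Hol,BBM}, using germs in all positions and orientations. The fixed tiling of~\cite{Zeh} uses only a fraction of them.

\textbf{Larger values of $r$.} Exchanging the colors turns $(r,r')$-BP into $(2d+1-r',\,2d+1-r)$-BP. So Theorem~\ref{thm:main} also describes two-way $r$-BP for $d<r<2d$, with $1-p$ in place of $p$.

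\section{Two Phase Transitions}\label{sec:main}
\subsection{Phase 1}
We show that, near the first threshold, black a.a.s.\ survives exactly if some germ is black initially. This rests on the following classification, proved in Section~\ref{app:germ}.

\begin{lemma}\label{lem:germ}
In $(r,r')$-BP on $\Z^d$, if $|\C_0|\le s$ and $\C_t\ne\emptyset$ for all $t$, then $\C_0$ is a germ.
\end{lemma}

\begin{lemma}\label{lem:T}
There is a constant $T\ge1$ with the following property. If $v\in\C_T$, then $\C_0\cap(v+[-T,T]^d)$ has more than $s$ nodes or is a germ whose hull contains $v$.
\end{lemma}
\begin{proof}
Let $X$ be a set of at most $s$ nodes which is not a germ. By Lemma~\ref{lem:merge} with $\Omega=\Z^d$, it splits into parts of bounded diameter whose closures are at pairwise distance at least three. Each part evolves inside its closure, unaffected by the others, and dies out by Lemma~\ref{lem:germ}. Up to translation there are finitely many possible parts. So all such $X$ die out within a common number $T$ of rounds. The claim follows because the color of $v$ in round $T$ depends only on $\C_0\cap(v+[-T,T]^d)$.
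\end{proof}

\begin{theorem}\label{thm:one}
For every $p=p(L)$, $(r,r')$-BP on $\T$ becomes fully white with probability $e^{-\kappa L^dq}+o(1)$.
\end{theorem}
\begin{proof}
Passing to subsequences, assume $L^dq\to\alpha\in[0,\infty]$, and first let $\alpha<\infty$. The expected number of black sets with $s+1$ nodes and diameter at most $2T$ is $O(L^dqp)=o(1)$. If there is no such set, then by Lemma~\ref{lem:T} black survives exactly if some germ is black initially. By Lemma~\ref{lem:greedy}, no germ is black with probability $(1-q)^{\kappa L^d}+o(1)=e^{-\kappa\alpha}+o(1)$. The case $\alpha=\infty$ follows by monotonicity in $p$.
\end{proof}

\subsection{Phase 2}
Black survives in this phase by Theorem~\ref{thm:one}, so it remains to show that few nodes are ever black. We compare $\C_T$ with a random family of \emph{seeds} in $\Z^d$, each of which is \emph{present} independently of the others. There are two kinds:
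\begin{itemize}
\item for each admissible germ, its hull is an \emph{ordinary} seed, present with probability $q$;
\item for each node $w$, the cube $w+[-5T,5T]^d$ is a \emph{large} seed, present with probability $C_0qp$, where $C_0=(4T+1)^{ds}$.
\end{itemize}
All seeds have diameter at most $K:=10T$. Each $m$-dimensional hyper-square occurs $\mu_m$ times as a seed, so the law of this family is invariant under the symmetries of $\Z^d$.

If $r'=r$, it suffices by symmetry to bound the process started from the even nodes of $\C_0$. In that case we replace $\C_0$ by its even part throughout this subsection.

\begin{lemma}\label{lem:couple}
For every cube $\Lambda$ of side at most $L-2T$, there is a coupling in which $\C_T\cap\Lambda$ is covered by present seeds.
\end{lemma}
\begin{proof}
Call a set of $s+1$ nodes with diameter at most $2T$ a \emph{clump}. Apply Lemma~\ref{lem:greedy} inside $\Lambda+[-T,T]^d$, listing first all clumps and then all admissible germs. Let an ordinary seed be present if its germ has $\xi=1$. Assign each clump to one of its nodes $w$, and let the large seed at $w$ be present if an assigned clump has $\xi=1$. This has probability at most $C_0qp$. Adding further seeds independently gives the required law.

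Let $v\in\C_T\cap\Lambda$ and $X=\C_0\cap(v+[-T,T]^d)$. If $X$ is a selected germ, then $v$ lies in a present ordinary seed. Otherwise, by Lemma~\ref{lem:T}, either $|X|>s$, or $X$ is a germ whose hull contains $v$ and which meets another black set in the list. In both cases there is a black clump with all its nodes within $\ell_\infty$-distance $2T+1$ of $v$. This clump meets a selected clump, whose large seed contains $v$.
\end{proof}

A hyper-rectangle is \emph{spanned} in a domain $\Omega$ if it is the span of a droplet of present seeds in $\Omega$. This is an increasing event. For $j\le r-2$, let $f_j(t)$ be the supremum of its probability over all orthants with at most $j$ walls and all hyper-rectangles with diameter in $[t,2t]$. Note that $f_j(t)$ is non-decreasing in $j$.

By Lemma~\ref{lem:merge}(b), a droplet of diameter at least $t$ has at least $t/(K+2)$ members. The expected number of present seeds which meet a given hyper-rectangle of diameter at most $2h$ is $O(h^dq)\le\sqrt q$. So, with $c=1/(2K+4)$,
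\begin{equation}\label{eq:small}
f_{r-2}(t)\le q^{ct}\qquad\text{for }1\le t\le h .
\end{equation}
The next lemma passes from one scale to a larger one.

\begin{lemma}\label{lem:slab}
Let $k\ge K$ and $t\ge4k$ be integers. For $0\le j\le r-3$,
\begin{equation}\label{eq:rec}
f_j(t)\le\Big((9tk)^df_j(k)+2(9k)^d\,t^{d-j-1}f_{j+1}(k)\Big)^{\lfloor t/4k\rfloor}.
\end{equation}
Moreover, let $R\subset\Z^D\times\N^{r-2}$ have diameter at most $2t$, and let one of its last $r-2$ sides exceed $t$. Then $R$ is spanned in this orthant with probability at most $\big((9tk)^df_{r-2}(k)\big)^{\lfloor t/4k\rfloor}$.
\end{lemma}
\begin{proof}
Let $R$ be a hyper-rectangle of diameter at most $2t$ in an orthant $\Omega$, and let its $i$-th side exceed $t$. In the $i$-th interval of $R$, choose $\lfloor t/4k\rfloor$ intervals $I$ of $3k$ points, separated by gaps of $k$ points. In both situations of the lemma, each slab $\Omega'=\Omega\cap\{x_i\in I\}$ is a domain.

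Suppose that a droplet $\cS$ of present seeds has span $R$, and let $\cS'$ consist of its members meeting $\Omega'$. Then $[\cS]_\Omega\cap\Omega'\subseteq[\cS']_{\Omega'}$. By $(*)$ and Lemma~\ref{lem:merge}(c), some $R'\subseteq R\cap\Omega'$ with diameter in $[k,2k]$ is spanned in $\Omega'$. These events are independent for different slabs, because no seed meets two slabs.

The hyper-rectangle $R'$ cannot meet both walls of $\Omega'$ in direction $i$. So the walls which it does meet define an orthant $\Omega''\supseteq\Omega'$. Every neighbor of $R'$ in $\Omega''$ lies in $\Omega'$. Hence the seeds of the droplet have the same intersections with $\Omega'$ and $\Omega''$, and the same closure in both. Thus $R'$ is spanned in $\Omega''$.

There are at most $(9tk)^d$ choices for $R'$, which proves the second claim. If $\Omega$ has at most $j$ walls, then at most $2(3t)^{d-j-1}(3k)^d$ of these choices meet $j+1$ walls, and all others meet at most $j$. This proves~\eqref{eq:rec}.
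\end{proof}

The constant $\lambda$ enters through the following estimate, proved in Section~\ref{app:crit}.

\begin{lemma}\label{lem:crit}
For every $\eps>0$ there is $B\ge1$ such that the following holds for small $p$, with $t_0=\lceil Bn\rceil$. Let $R\subset\Z^D\times\N^{r-2}$ have diameter at most $2t_0$, and let one of its first $D$ sides exceed $t_0$. Then $R$ is spanned in this orthant with probability at most $e^{-D(\lambda-\eps)n}$.
\end{lemma}

\begin{theorem}\label{thm:two}
Let $0<\eps<\lambda/4$ and $\log_{(r-1)}L=(\lambda-3\eps)n$. Then the probability that a given node is ever black is $o(1)$.
\end{theorem}
\begin{proof}
Take $t_0$ from Lemma~\ref{lem:crit}. With $k=h$ and $t=t_0$, both bounds in Lemma~\ref{lem:slab} are $e^{-\omega(n)}$, by~\eqref{eq:small}. Together with Lemma~\ref{lem:crit}, this gives
\begin{equation}\label{eq:t0}
f_{r-2}(t_0)\le e^{-D(\lambda-\eps)n},\qquad\text{and}\qquad f_{r-3}(t_0)\le e^{-\omega(n)}\ \text{ if }r\ge3 .
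\end{equation}

Let $N_1=e^{(\lambda-3\eps)n}$ and $N_{i+1}=e^{N_i}$, so that $N_{r-1}=L$. If $r\ge3$, put $t_1=\lceil e^{(\lambda-2\eps)n}\rceil\le N_1^2$, and put $t_i=\lfloor N_i^2\rfloor$ for $2\le i\le r-2$. We claim that
\begin{equation}\label{eq:tower}
f_{r-2-i}(t_i)\le e^{-5dN_i}=N_{i+1}^{-5d}\qquad\text{for }1\le i\le r-2 .
\end{equation}
Apply~\eqref{eq:rec} with $j=r-2-i$, $k=t_{i-1}$, and $t=t_i$. The exponent is at least $5dN_i$, so it suffices to show that the base is $o(1)$. For $i=1$ we have $d-j-1=D$, and by~\eqref{eq:t0} the base is at most $e^{O(n)-\omega(n)}+n^{O(1)}e^{-D\eps n}$. For $i\ge2$ it is at most $3(9t_it_{i-1})^dN_i^{-5d}$ by induction. Both are $o(1)$, which proves~\eqref{eq:tower}.

Now fix a node $v$, and put $t_{-1}=h$ and $t_{r-1}=L$. With probability $1-O(h^dp)=1-o(1)$, no node within $\ell_\infty$-distance $h+T$ of $v$ is black initially. Suppose that this holds and that $v$ is black in some round. This round comes after round $T$, so $v$ also turns black in $r$-BP started from $\C_T$. Hence $v$ lies in the closure, in $\Z^d$, of a droplet whose members are single nodes of $\C_T$. This droplet has diameter at least $h$.

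Let $i\le r-2$ be the largest index for which its diameter is at least $t_i$. By Lemma~\ref{lem:merge}(c), it contains a droplet with diameter in $[t_i,2t_i]$. That droplet lies in one of $O(t_{i+1}^d)$ fixed cubes of side $2t_i+1$; for $i=r-2$ we first translate it, using periodicity. Apply Lemma~\ref{lem:couple} to each cube, and then Lemma~\ref{lem:merge}(c) to the present seeds meeting the cube. This shows that index $i$ occurs with probability
\[
O\big(t_{i+1}^d\,t_i^{2d}\,f_0(t_i)\big).
\]
This is $o(1)$ for every $i$:
\begin{itemize}
\item for $i=-1$, by~\eqref{eq:small};
\item for $i=0$ and $r=2$, by~\eqref{eq:t0}, since $D=d$ and $t_1=L=e^{(\lambda-3\eps)n}$;
\item for $i=0$ and $r\ge3$, by~\eqref{eq:t0}, since $t_1=e^{O(n)}$;
\item for $i\ge1$, by~\eqref{eq:tower}, since $t_{i+1}\le N_{i+1}^2$ and $t_i\le\log^2N_{i+1}$.\qedhere
\end{itemize}
\end{proof}

Since $\eps$ is arbitrary, Markov's inequality and monotonicity in $p$ give Phase 2 of Theorem~\ref{thm:main}.

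\subsection{Phase 3}
We first extract a one-way growth process from $(r,r')$-BP. If $r'<r$, call a node of $\Z^d$ \emph{settled} if it is black in all sufficiently late rounds. If $r'=r$, require this only for the rounds which have the parity of the node. Let $U$ be the union of the hulls of the initially black admissible germs. Two rules hold.
\begin{itemize}
\item[(S1)] A node in an initially black $d$-dimensional hyper-square is settled.
\item[(S2)] Suppose that $v$ has $r-1$ settled neighbors. If $v\in U$, or if a further neighbor of $v$ is settled or lies in $U$, then $v$ is settled.
\end{itemize}
Rule (S1) holds because $r'\le d$. If $r'=r$, then (S2) holds because all nodes of $U$ are settled. If $r'<r$, the hypothesis of (S2) makes $v$ black infinitely often, and its $r-1\ge r'$ settled neighbors eventually keep it black.

A \emph{$j$-plate} is a hyper-rectangle $F$ together with \emph{normals} $\nu_1,\dots,\nu_j$. These are signed unit vectors along distinct axes in which $F$ has side $1$. By the \emph{sides of the plate} we mean its other $d-j$ sides. The plate is \emph{good} if, from the assumption that $F-\nu_1,\dots,F-\nu_j$ are settled, one can deduce that $F$ is settled by applying (S1) and (S2) to nodes of $F$ only. This event is increasing and depends only on the initial colors within $\ell_\infty$-distance two of $F$.

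A plate which is a union of good plates with the same normals is good. A plate can also be extended by one \emph{layer} in a direction $\nu$, and we regard this layer as a $(j+1)$-plate with the additional normal $\nu$. If the plate and the layer are good, so is the extended plate.

Until the end of the proof of Theorem~\ref{thm:three}, color all of $\Z^d$ independently. Let $\pi_j(t)$ be the infimum of the probability of being good over all $j$-plates with all sides $t$, and let $\rho_j=\inf_t\pi_j(t)$. Increasing all sides from $t$ to $t+1$ takes at most $d$ layers. Each layer is a union of at most $2^d$ plates with all sides $t$. So (S1) and Harris's inequality give
\begin{equation}\label{eq:rho}
\rho_j\ge p^{2^d}\prod_{t\ge1}\pi_{j+1}(t)^{d2^d}\qquad\text{for }j\le r-2.
\end{equation}
An $(r-1)$-plate $F$ is good if $U$ meets $F$ or some $F+\nu_i$. Indeed, (S2) then settles one node of $F$ and spreads along $F$. If all sides equal $t$, there are $\lceil t/2\rceil^{D-1}$ disjoint admissible germs whose hulls meet $F$. Hence
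\begin{equation}\label{eq:line}
\pi_{r-1}(t)\ge1-(1-q)^{\lceil t/2\rceil^{D-1}}\ge1-e^{-(t/2n)^{D-1}} .
\end{equation}

\begin{lemma}\label{lem:nuc}
For every $\eps>0$ and small $p$, we have $\rho_{r-2}\ge e^{-D(\lambda+\eps)n}$.
\end{lemma}
\begin{proof}
Choose coordinates in which the plate is $[1,m]^D\times\{1\}^{r-2}$ with normals $e_{D+1},\dots,e_d$. This may exchange even and odd nodes, which does not affect $(**)$. We grow the plate from its anchor, which is good with probability at least $p^{2^d}=e^{-o(n)}$. All events required below are increasing, so by Harris's inequality we may multiply their probabilities.

For the steps $t\to t+1$ with $t\le\eta n$ or $t\ge Bn$, we use~\eqref{eq:line} as in~\eqref{eq:rho}. The function $-\log(1-e^{-(z/2)^{D-1}})$ is decreasing and integrable on $(0,\infty)$. So for small $\eta$ and large $B$, these steps contribute a factor of at least $e^{-\eps n}$.

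Cover the remaining steps by consecutive batches of $k$ steps, where $k$ is a large constant. Consider the batch from $t$ to $t+k$ and its $k$ layers in direction $e_1$. They are all good if each of $t+1,\dots,t+k$ is served by the hull of a black admissible germ whose anchor has coordinates $2,\dots,D$ in $[1,t-1]$. This event involves $O(1/q)$ germs. Put $z_t=((t-1)/n)^{D-1}$. By $(**)$ and Lemmas~\ref{lem:greedy} and~\ref{lem:cover}, its probability is at least
\[
Q_k(z_t)-O(p)\ge\tfrac12e^{-(k+2)g(z_t)} .
\]
The same holds in each of the $D$ directions. Since $g$ is decreasing, the sum of $kg(z_t)$ over all batches is at most $\lambda n$. The batches therefore contribute at least
\[
\exp\big(-D(1+2/k)\lambda n-D(Bn/k+1)\big).
\]
Taking $k$ large completes the proof.
\end{proof}

\begin{theorem}\label{thm:three}
Let $\eps>0$ and $\log_{(r-1)}L=(\lambda+3\eps)n$. Then $\pi_0(\lfloor L/2\rfloor)=1-o(1)$.
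\end{theorem}
\begin{proof}
Choose $0<\delta<1/6$ with $\lambda+\eps\le(1-3\delta)(\lambda+2\eps)$. Let $m_0=q^{-3}$, $m_1=e^{(\lambda+2\eps)n}$, and $m_{i+1}=\exp(m_i\log^2m_i)$ for $i\ge1$. Then $\log_{(i)}m_i=(\lambda+2\eps+o(1))n$ for $i\ge1$, so $m_{r-1}\le\lfloor L/2\rfloor$. It therefore suffices to prove the following for $0\le i\le r-1$ and $j=r-1-i$, with constants $c_i>0$:
\[
\text{(a)}\ \ \rho_j\ge m_i^{-(1-3\delta)(d-j)},\qquad\qquad
\text{(b)}\ \ \pi_j(t)\ge1-\exp(-t^{c_i})\ \text{ for all }t\ge m_i .
\]
We use induction on $i$. For $i=0$ both follow from~\eqref{eq:line}, with $c_0=1/2$. For $i=1$, (a) follows from Lemma~\ref{lem:nuc}. For $i\ge2$, the induction hypothesis and~\eqref{eq:rho} give $\log(1/\rho_j)=O(m_{i-1}\log m_{i-1})=o(\log m_i)$, which implies (a).

To prove (b) for $i\ge1$, let $F$ be a $j$-plate with all sides $t\ge m_i$, and let $u=\lceil t^\delta\rceil\ge m_{i-1}$. The plate $F$ contains at least $t^{(1-2\delta)(d-j)}$ plates with all sides $u$, with the same normals as $F$, and at pairwise $\ell_\infty$-distance at least five. They are good independently. By (a), one of them is good with probability at least $1-\exp(-t^\delta)$.

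Next consider the $(j+1)$-plates in $F$ which have all sides $u$ and whose normals include those of $F$. By induction, they are all good with probability at least $1-2dt^d\exp(-u^{c_{i-1}})$. If both events occur, we extend a good $j$-plate layer by layer to $F$. Every layer is a union of good plates, so $F$ is good. This proves (b) with $c_i=\delta c_{i-1}/2$.
\end{proof}

We now return to the periodic configuration. Cover $[1,2L]^d$ by $5^d$ cubes of side $\lfloor L/2\rfloor$. For each cube, the colors within $\ell_\infty$-distance two of it are independent. So by Theorem~\ref{thm:three}, a.a.s.\ all these cubes are good $0$-plates. Being settled is invariant under translations by $2L\Z^d$, so every node is settled. If $r'=r$, the same holds a.a.s.\ with even and odd nodes exchanged. In all cases the torus a.a.s.\ becomes fully black. Monotonicity in $p$ gives Phase 3 and completes the proof of Theorem~\ref{thm:main}.

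\section{Future Work}
Theorem~\ref{thm:main} gives the leading term of the second threshold, but no rate of convergence. For $2$-BP in the plane, Hartarsky and Morris~\cite{HM} showed that the relative correction is of order $(\log L)^{-1/2}$. In two-way $2$-BP, surviving sets of three nodes are rarer than germs by a factor of this same order. How do the two effects combine in the second term?

One can also ask about the consensus time. How many rounds does the torus need to become fully black when $p$ is slightly above $p_c$?

\appendix
\section{Appendix}
\subsection{Proof of Lemma~\ref{lem:cover}}\label{app:cover}
\textbf{The covering probability.} We use the renewal structure of the uncovered points, as in~\cite{Man}. Let $u_m=e^{-A_mz}$, so that $u_0=1$ and $u_m=u_3$ for $m\ge3$. A point is uncovered with probability $u_3$. The first uncovered positive integer is $j$ with probability $Q_{j-1}-Q_j$. Given this, a point $m\ge j$ is uncovered exactly if no present interval starts in $(j,m]$ and contains $m$, which has probability $u_{m-j}$. Thus $u_3=\sum_{j=1}^m(Q_{j-1}-Q_j)u_{m-j}$. Setting $Q_m=1$ for $m\le0$ and summing by parts, we get
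\[
Q_m=\sum_{i=1}^3(u_{i-1}-u_i)Q_{m-i}\qquad\text{for }m\ge1 .
\]
By~\eqref{eq:g}, the sequence $e^{-mg}$ satisfies the same recursion. The claimed bounds hold for $m=-2,-1,0$, and hence for all $m$. The function $g$ is smooth by the implicit function theorem. The first term in~\eqref{eq:g} is at most $1$ and $A_1\ge1$, so $g(z)\le-\log(1-e^{-z})$. Hence $0<\lambda<\infty$.

\medskip\noindent\textbf{Two identities.} Put $x=e^g$ and $\gamma=-g'$, and define
\[
b_m=A_m-A_{m-1},\quad v_m=x^mu_m,\quad w_m=xv_{m-1}-v_m,\quad W_m=\sum_{j=m+1}^3w_j,\quad Z_m=A_{m-1}+m\gamma .
\]
Then $b_1\ge b_2\ge b_3\ge0$, $b_1>0$, and $w_m\ge0$. Equation~\eqref{eq:g} reads $W_0=1$. Let
\[
y_m=v_m-W_m=(x-1)(v_0+\dots+v_{m-1}),\qquad \delta_m=b_my_m-\gamma W_{m-1}.
\]
All sums below are over $m=1,2,3$. Direct differentiation gives
\[
w_m'=b_mv_m-Z_mw_m,\qquad w_m''=mg''w_m+Z_m^2w_m-(2Z_m+b_m)b_mv_m .
\]
Both expressions sum to zero. We sum by parts, using $w_m=W_{m-1}-W_m$, $Z_1=\gamma$, and $Z_{m+1}-Z_m=b_m+\gamma$. The first derivative gives
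\begin{equation}\label{eq:d1}
\sum b_mv_m=\sum Z_mw_m,\qquad\text{that is,}\qquad\delta_1+\delta_2+\delta_3=0 .
\end{equation}
In particular $\gamma>0$, so $g$ is decreasing. The second derivative gives
\begin{equation}\label{eq:d2}
g''\sum mw_m=\sum\big((2Z_m+b_m)b_mv_m-Z_m^2w_m\big)=\sum\big(2Z_m\delta_m+b_m^2y_m+\gamma^2W_{m-1}\big).
\end{equation}

\medskip\noindent\textbf{Convexity.} We first show that $\delta_3=b_3v_3-\gamma w_3\ge0$. If $b_3=0$, then $\delta_3=0$. Otherwise $b_mv_m=H_mw_m$, where $H_m=b_m/(e^{b_mz}-1)\le H_3$. By~\eqref{eq:d1}, $\gamma\le\sum Z_mw_m=\sum H_mw_m\le H_3$, and so $\delta_3\ge0$.

Next we show that $\delta_1\le\gamma/2$. Let $\theta=b_1z$. From $w_1\le1$ we get $x\le1/(1-e^{-\theta})$. So both $x-1$ and $v_1$ are at most $1/(e^\theta-1)\le1/\theta$. Using also $v_2\le xv_1$, we obtain
\[
\theta xv_1\le(1+\theta)v_1\le1+v_1,\qquad \theta xv_2\le v_2+\theta xv_1\le1+v_1+v_2 .
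\]
Since $w_m\le xv_{m-1}b_mz$, it follows that $b_1(x-1)w_m\le b_my_m$ for $m=2,3$. By~\eqref{eq:d1},
\[
\gamma(1+W_1+W_2)=\sum b_my_m\ge b_1(x-1)(1+W_1).
\]
As $W_2\le(1+W_1)/2$, this gives $b_1(x-1)\le\frac32\gamma$, that is, $\delta_1\le\gamma/2$.

Finally, \eqref{eq:d1} implies $\sum Z_m\delta_m=(b_2+\gamma)\delta_3-(b_1+\gamma)\delta_1$, and we have $b_1y_1=\gamma+\delta_1$. So the right side of~\eqref{eq:d2} is at least
\[
-2(b_1+\gamma)\delta_1+b_1(\gamma+\delta_1)+\gamma^2=b_1(\gamma-\delta_1)+\gamma(\gamma-2\delta_1)\ge0 .
\]
Hence $g''\ge0$.\qed

\subsection{Proof of Lemma~\ref{lem:germ}}\label{app:germ}
Let $k=\min(r',r-1)$, so that $s=2^k$. If $k=0$, then $\C_0$ is a single node, which is a germ. Assume $k\ge1$, and let $S$ be the set of nodes which are black infinitely often. It is finite and non-empty, and each of its nodes has at least $r'\ge k$ neighbors in $S$.

\medskip\noindent\textbf{Cutting into orthants.} We cut $\Z^d$ repeatedly, in the spirit of~\cite{Zeh}. Let $j<k$, and suppose that $W$ is a $j$-orthant such that $S\cap W$ is non-empty, lies in all walls of $W$, and has minimum degree at least $k-j$. Choose any coordinate $i$ which is not constant on $S\cap W$, and let $a<b$ be its extreme values there. Then $W\cap\{x_i\le a\}$ and $W\cap\{x_i\ge b\}$ are disjoint $(j+1)$-orthants with the corresponding properties.

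After $k$ levels we have $2^k$ disjoint $k$-orthants, each meeting $S$. A white $k$-orthant stays white, because $k<r$. So each of them meets every $\C_t$. Since $|\C_0|\le2^k$, each contains exactly one node of $\C_0$, and together they contain all of $\C_0$.

\medskip\noindent\textbf{Pairs of nodes.} Let $W$ be one of the $(k-1)$-orthants of the construction. Then $|\C_0\cap W|=2$, and $|\C_t\cap W|\ge2$ for all $t$. Suppose that $\C_t\cap W=\{u,v\}$. A node of $W$ has at most $k-1\le\min(r'-1,r-2)$ neighbors outside $W$. So it needs a black neighbor in $W$ to stay black, and two to become black. Adjacent nodes have no common neighbor. Two nodes have at most two common neighbors, with equality only if they form a diagonal of a unit square. Thus one of the following holds:
\begin{enumerate}
\item[(i)] $u$ and $v$ are adjacent, $\C_{t+1}\cap W=\{u,v\}$, and $r'=k$;
\item[(ii)] $\{u,v\}$ and $\C_{t+1}\cap W$ are the two diagonals of a unit square, and $r=k+1$.
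\end{enumerate}
In both cases the nodes need all possible help from outside:
\begin{equation}\label{eq:out}
\text{each node of }\C_{t+1}\cap W\text{ has }k-1\text{ neighbors outside }W,\text{ and they all lie in }\C_t .
\end{equation}
By induction this holds for all $t$, and $\C_t\cap W$ is periodic from round $0$. In particular $\C_0\subseteq S$. If $k=1$, then $W=\Z^d$ and $\C_0$ is a germ. So let $k\ge2$.

\medskip\noindent\textbf{The shape of $S$.} Let $i,a,b$ belong to the first cut. No node of $\C_0$ has $a<x_i<b$, while by~\eqref{eq:out} some node of $\C_0$ has $x_i=b-1$. Hence $b=a+1$. Since $i$ could be any coordinate which is not constant on $S$, the hull of $S$ is a hyper-square. Therefore no cut discards a node of $S$. By~\eqref{eq:out}, the neighbor across the first cut of any node of $S$ is again in $S$. As $i$ was arbitrary, $S$ equals its hull.

The $(k-1)$-orthants split the hyper-square $S$ into faces of codimension $k-1$. If these faces are edges, we are in case (i). Then $\C_0=S$ has dimension $k=r'\le r-1$, and it is a germ. If they are squares, we are in case (ii). Then $S$ has dimension $r$, we have $r'\ge r-1$, and $\C_1=S\setminus\C_0$. Each of the $2^{r-1}$ nodes of $\C_1$ has $r$ neighbors in $\C_0$, which accounts for all edges of $S$. So $\C_0$ is the even or the odd part of $S$.\qed

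\subsection{Proof of Lemma~\ref{lem:crit}}\label{app:crit}
Let $\Omega=\Z^D\times\N^{r-2}$. Choose small $\delta,\eta>0$ and large $B\ge1$ with
\begin{equation}\label{eq:choice}
(1-2\delta)\int_\eta^{B/D}g(z^{D-1})\,dz\ge\lambda-\eps .
\end{equation}
The hyper-rectangles $R,S$ below lie in $\Omega$ and have diameter at most $2t_0$. Write $\dim R=(R_1,\dots,R_D)$ for the first $D$ sides of $R$, and $\phi(R)=R_1+\dots+R_D$. We define a cost for each $\dim R$, bound the probability of a short growth step, and then use induction.

\medskip\noindent\textbf{The cost of a hyper-rectangle.} For $x\in[0,\infty)^D$ let
\[
G_i(x)=g\Big(\prod_{j\ne i}(\eta+x_j/n)\Big).
\]
This is non-increasing in $x$ and at most $G_+:=g(\eta^{D-1})$. For $x=\dim R$ it is at least $G_-:=g((\eta+3B)^{D-1})>0$. Let $\Phi(x)$ be the infimum of $\int\sum_iG_i(\gamma)\,d\gamma_i$ over all coordinatewise non-decreasing polygonal paths $\gamma$ from $0$ to a point $x'\ge x$. Then $\Phi$ is non-decreasing. By appending a translated path or a straight segment, we get for $y\ge0$
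\begin{equation}\label{eq:sub}
\Phi(x+y)\le\Phi(x)+\Phi(y),\qquad \Phi(x+y)\le\Phi(x)+\sum_iy_iG_i(x).
\end{equation}
We claim that
\begin{equation}\label{eq:diag}
\Phi(x)\ge Dn\int_\eta^{B/D}g(z^{D-1})\,dz\qquad\text{whenever }\sum_ix_i\ge Bn .
\end{equation}
Given a path, put $\zeta_i=\eta+\gamma_i/n$, $\sigma=\frac1D\sum_i\zeta_i$, and $E=\sigma^D-\prod_i\zeta_i$. Then $E\ge0$ by the inequality of arithmetic and geometric means, and $E=0$ at the start. The convex function $g$ lies above its tangent at $\sigma^{D-1}$, so
\[
\sum_ig\Big(\prod_{j\ne i}\zeta_j\Big)d\zeta_i\ \ge\ Dg(\sigma^{D-1})\,d\sigma-g'(\sigma^{D-1})\,dE .
\]
The factor $-g'(\sigma^{D-1})$ is non-negative and non-increasing along the path. Integration by parts therefore shows that $-\int g'(\sigma^{D-1})\,dE\ge0$. This proves~\eqref{eq:diag}. From now on we write $\Phi(R)$ and $G_i(R)$ for the values at $\dim R$.

\medskip\noindent\textbf{A short growth step.} For $S\subset R$, let $\Delta(S,R)$ be the following increasing event: there is a family $\cS$ of present seeds, each meeting $\Omega$ only inside $R$, such that $[\cS\cup\{S\}]_\Omega$ has a semi-connected subset with hull $R$.

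\begin{lemma}\label{lem:step}
Let $h\le\phi(R)-\phi(S)\le3h$ and $\Gamma=\sum_i(R_i-S_i)G_i(S)$. For small $p$, we have $\Pr[\Delta(S,R)]\le e^{-(1-\delta)\Gamma}$.
\end{lemma}
\begin{proof}
Let $K'=(d+1)(K+2)$. Choose a constant $k$ so large that
\begin{equation}\label{eq:k}
\big((k+1)e^{-(k-K'-2)G}\big)^{1-\delta/4}\le\tfrac12e^{-(1-\delta/2)(k+K)G}\qquad\text{for all }G\ge G_- .
\end{equation}
For each $i\le D$, choose at least $(R_i-S_i)/(k+K)-2$ intervals of $k$ points inside the $i$-th interval of $R$. Separate them from each other and from the $i$-th interval of $S$ by gaps of $K$ points. We call them the \emph{windows} in direction $i$. For each window $w$ we define two events $\mathcal E_w$ and $\mathcal F_w$. We give the definitions for direction $1$; the other directions are symmetric.

\emph{The main event.} Call an ordinary seed \emph{aligned} if coordinates $2,\dots,D$ of its anchor lie in the corresponding intervals of $S$. A \emph{barrier} is a pair $u,u'\in w$ with $u'-u\ge K'+2$ such that no present aligned seed serves $u$, and none serves $u'$ backwards. Let $\mathcal E_w$ be the event that there is no barrier.

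This event depends only on aligned seeds whose anchor has its first coordinate within two of $w$. That coordinate is then outside the first interval of $S$. So different windows, in the same direction or not, use disjoint sets of seeds, and all events $\mathcal E_w$ are independent.

To bound $\Pr[\mathcal E_w]$, identify $w$ with $[1,k]$. Let $u$ be its first point which no present aligned seed serves, or $k+1$ if there is none. On $\mathcal E_w$, all of $[1,u-1]$ is served and all of $[u+K'+2,k]$ is served backwards. For fixed $u$, these two events use disjoint sets of seeds. By $(**)$ they are covering events with parameter
\[
z=-\log(1-q)\prod_{j=2}^DS_j\ \le\ \prod_{j=2}^D(\eta+S_j/n).
\]
Lemma~\ref{lem:cover} now gives
\begin{equation}\label{eq:E}
\Pr[\mathcal E_w]\le(k+1)e^{-(k-K'-2)G_1(S)} .
\end{equation}

\emph{The exceptional event.} Let $\Sigma=R\cap\{x_1\in w\}$. Let $\Sigma_0$ be the part of $\Sigma$ in which the last $r-2$ coordinates are all at most $K'+2$. Intersect the present seeds with $\Sigma$, and let $Y$ be the closure of these sets under $2$-BP on $\Z^d$. A node outside $Y$ has at most one neighbor in $Y$. Let $\mathcal F_w$ be the event that one of the following holds:
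\begin{enumerate}
\item[(1)] $Y$ has a semi-connected subset of diameter at least $K'$;
\item[(2)] $\Sigma_0$ meets a present large seed, or two present seeds at distance at most two;
\item[(3)] $\Sigma_0$ meets a present ordinary seed which is not aligned.
\end{enumerate}
By Lemma~\ref{lem:merge} for $2$-BP on $\Z^d$, event (1) requires $d+1$ present seeds meeting one of $O(n^d)$ cubes of side $2K'+1$. So it has probability $O(n^dq^{d+1})=O(q)$. Event (2) has probability $O(p)$, since $|\Sigma_0|=O(1/q)$. Event (3) involves $O(hn^{D-2})$ seeds and has probability $O(h/n)$. Hence $\Pr[\mathcal F_w]\le\theta$ for some $\theta=o(1)$, uniformly in $S$, $R$, and $w$. The events $\mathcal F_w$ of a single direction are independent, because no seed meets two of the sets $\Sigma$.

\emph{Growth forces $\mathcal E_w\cup\mathcal F_w$.} Suppose that $\mathcal F_w$ fails and that $u,u'$ is a barrier. Consider a node of $Y$ whose last $r-2$ coordinates are at most $2$. Its semi-connected component lies in $\Sigma_0$, since (1) fails. Since (2) and (3) fail, Lemma~\ref{lem:merge} shows that this component comes from a single seed, which is ordinary and aligned. So the node lies in a present aligned seed.

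The set
\[
X=R\cap\big(Y\cup\{x_1<u\}\cup\{x_1>u'\}\big)
\]
contains $S$ and the part in $R$ of every present seed. We claim that no node of $\Omega\setminus X$ has $r$ neighbors in $X\cup(\Z^d\setminus\Omega)$. This is clear for nodes outside $R$. A node $v\in R\setminus X$ has at most $r-2$ neighbors outside $\Omega$, at most one with first coordinate outside $[u,u']$, and at most one in $Y$. To reach $r$, all three bounds must be attained, by distinct neighbors. Then the last $r-2$ coordinates of $v$ equal $1$, and $v_1\in\{u,u'\}$. If $v_1=u$, then $v$ has a neighbor in $Y$ other than $v-e_1$. That neighbor lies in a present aligned seed, which serves $u$. This is a contradiction. The case $v_1=u'$ is symmetric, so the claim holds.

Therefore the closure in the definition of $\Delta(S,R)$ lies in $X$. If $\Delta(S,R)$ held, then by $(*)$ the set $Y$ would have a semi-connected subset of diameter at least $u'-u-2\ge K'$. This is impossible, since (1) fails. So $\Delta(S,R)$ implies $\mathcal E_w\cup\mathcal F_w$ for every window $w$.

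\emph{Combining the windows.} Any set $J$ of windows contains at least $|J|/D$ windows of one direction. So all $\mathcal F_w$ with $w\in J$ hold with probability at most $\theta^{|J|/D}$. Using $\min(a,b)\le a^{\delta/4}b^{1-\delta/4}$, we obtain
\[
\Pr[\Delta(S,R)]\le\sum_J\min\Big(\theta^{|J|/D},\prod_{w\notin J}\Pr[\mathcal E_w]\Big)
\le\prod_w\Big(\theta^{\delta/(4D)}+\Pr[\mathcal E_w]^{1-\delta/4}\Big).
\]
By~\eqref{eq:k} and~\eqref{eq:E}, for small $p$ the factor of a window in direction $i$ is at most $e^{-(1-\delta/2)(k+K)G_i(S)}$. The product is thus at most $e^{-(1-\delta/2)\Gamma+O(1)}$. The lemma follows, since $\Gamma\ge hG_-\to\infty$.
\end{proof}

\noindent\textbf{The induction.} Let $M=2hG_+$. We prove, by induction on the number of nodes of $R$, that
\begin{equation}\label{eq:ind}
\Pr[R\text{ is spanned in }\Omega]\le\Psi(R):=e^{-(1-2\delta)\Phi(R)-M}\qquad\text{whenever }\phi(R)\ge h .
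\end{equation}
Together with~\eqref{eq:choice} and~\eqref{eq:diag}, this proves Lemma~\ref{lem:crit}. We will use that $R$ contains only $n^{O(1)}=e^{o(h)}$ hyper-rectangles. All error terms below are uniform in $R$.

First let $h\le\phi(R)\le4h$, so that $\Psi(R)\ge e^{-6hG_+}$. Put $t=\lceil h/2D\rceil$. If $R$ is spanned, then by Lemma~\ref{lem:merge}(c) it contains a spanned hyper-rectangle with diameter in $[t,2t]$. By~\eqref{eq:small} this has probability $e^{-\omega(h)}\le\Psi(R)$.

Now let $\phi(R)>4h$, and suppose that $R$ is spanned. Take a droplet $\cS_0$ of present seeds with span $R$ and with as few members as possible. Using Lemma~\ref{lem:merge}(b), successively split $\cS_{m-1}$ into disjoint droplets $\cS_m$ and $\cS_m'$ with $\phi(\cS_m)\ge\phi(\cS'_m)$, where $\phi$ of a droplet means $\phi$ of its span. Stop at the first $m$ for which
\[
\phi(\cS'_m)\ge h\qquad\text{or}\qquad\phi(\cS_m)\le\phi(R)-h .
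\]
Every droplet that we split has $\phi>\phi(R)-h>3h$, so it has at least two members. Let $S$ and $S'$ be the spans of $\cS_m$ and $\cS_m'$. By the minimality of $\cS_0$, both are proper subsets of $R$. The $i$-th side of the span of $\cS_{m-1}$ is at most $S_i+S_i'+1$. Hence
\begin{equation}\label{eq:split}
\dim R\le\dim S+\dim S'+y\qquad\text{for some }y\ge0\text{ with }\sum_iy_i\le h+D .
\end{equation}

\emph{Case 1: $\phi(S')\ge h$.} Then $\phi(S)\ge h$ as well, and $S$ and $S'$ are spanned by disjoint families. By~\eqref{eq:sub} and~\eqref{eq:split}, $\Phi(R)\le\Phi(S)+\Phi(S')+(h+D)G_+$. Apply the BK inequality and the induction hypothesis, and sum over $S$ and $S'$. This case has probability at most
\[
e^{o(h)}\,e^{(h+D)G_+-M}\,\Psi(R)\le\tfrac12\Psi(R).
\]

\emph{Case 2: $\phi(S')<h$.} By the stopping rule and~\eqref{eq:split}, $h\le\phi(R)-\phi(S)\le3h$, and so $\phi(S)\ge h$. The family $\cS_m$ witnesses that $S$ is spanned, and the disjoint family $\cS_0\setminus\cS_m$ witnesses $\Delta(S,R)$. The quantity $\Gamma$ of Lemma~\ref{lem:step} is at least $hG_-$, and by~\eqref{eq:sub} it is also at least $\Phi(R)-\Phi(S)$. Apply the BK inequality, the induction hypothesis, and Lemma~\ref{lem:step}, and sum over $S$. This case has probability at most
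\[
e^{o(h)}\,e^{-\delta hG_-}\,\Psi(R)\le\tfrac12\Psi(R).
\]
Adding the two cases proves~\eqref{eq:ind}.\qed

\end{document}
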